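\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{cite}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kC}{\mathcal{C}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title[The Mullins--Sekerka problem via the Lax--Milgram lemma]{The Mullins--Sekerka problem via the Lax--Milgram lemma}
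\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Escher, Matioc, and Matioc on well-posedness and parabolic smoothing for the planar Mullins--Sekerka problem with initial graphs in $H^r(\R)$, $r\in(3/2,2)$.
The evolution equation is posed in $H^{-1/2}(\R)$, where both the construction of the operator and its parabolicity follow from the Lax--Milgram lemma.
Neither singular integrals nor a localization argument are needed, and the proof covers all $r\in(3/2,5/2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

The Mullins--Sekerka problem models the motion of a sharp interface between two phases of a material.
The curvature of the interface is extended harmonically into either phase, and the jump of the normal derivatives of these extensions drives the motion.
The model is a sharp interface limit of the Cahn--Hilliard equation \cite{ABC94} and a gradient flow of the interfacial area, see \cite{Ga13}.

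Classical solutions in bounded domains were constructed in \cite{CHF96,ES96a,ES98}; see also \cite{PS16}, and \cite{HRW21} for interfaces that meet the boundary.
For unbounded interfaces, the relaxation to a flat state is quantified in \cite{COW19,OSW,SWW}.
Well-posedness for graphs over the real line with almost optimal regularity is due to Escher, Matioc, and Matioc \cite{EMM24}.
Their proof uses layer potentials, and the method has since been applied to the Hele-Shaw problem in star-shaped domains \cite{MW25}.
For the related Muskat problem with surface tension, rough data have been treated by paradifferential calculus \cite{Ngu20}, by potential theory \cite{MM23}, and by Schauder-type estimates \cite{CHN26}.
Our aim is to prove the theorem of \cite{EMM24} without any of these tools.

The interface $\G(t)$ is the graph of an unknown function $f(t):\R\to\R$, and the phases are
\[
\Omega^\pm(t):=\{(x,y)\in\R^2\,:\,\pm(y-f(t,x))>0\}.
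\]
Let $\nu$ be the unit normal of $\G(t)$ directed into $\Omega^+(t)$, and let $V$ and $\kappa_{\G(t)}$ be the normal velocity and the curvature.
The problem is to solve
\begin{equation}\label{PB}
\left.
\arraycolsep=1.4pt
\begin{array}{rcll}
\Delta u^\pm(t)&=&0&\quad\text{in $\Omega^\pm(t)$,}\\[0.7ex]
u^\pm(t)&=&\kappa_{\G(t)}&\quad\text{on $\G(t)$,}\\[0.7ex]
\nabla u^\pm(t)&\to&0&\quad\text{as $|(x,y)|\to\infty$,}\\[0.7ex]
V(t)&=&\p_\nu u^-(t)-\p_\nu u^+(t)&\quad\text{on $\G(t)$}
\end{array}
\right\}
\end{equation}
for $t>0$, with $f(0)=f_0$.
We write $(\cdot)'=d/dx$ and set
\[
\Xi_f(x):=(x,f(x)),\qquad \omega_f:=(1+f'^2)^{1/2},\qquad \kappa(f):=(f'/\omega_f)'=\omega_f^{-3}f'',
\]
so that $V\circ\Xi_f=\p_tf/\omega_f$ and $\kappa_\G\circ\Xi_f=\kappa(f)$.
The functions $u^\pm$ are determined by $f$, see Proposition~\ref{P:1}, and we therefore call $f$ itself a solution.
The scaling $f\mapsto\lambda^{-1}f(\lambda^3t,\lambda x)$ of \eqref{PB} preserves the $\dot H^{3/2}$-norm, so the exponent $3/2$ is critical.

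For $r<2$, the following statement contains \cite[Theorem 1.1]{EMM24}.

\begin{thm}\label{MT1}
Let $3/2<\ov r<r<5/2$.
For each $f_0\in H^r(\R)$, problem \eqref{PB} has a unique maximal solution $f=f(\,\cdot\,;f_0)$, defined on $[0,T^+)$ with $T^+=T^+(f_0)\in(0,\infty]$, such that
\begin{equation}\label{class1}
f\in {\rm C}([0,T^+),H^r(\R))\cap {\rm C}((0,T^+),H^{\ov r+1}(\R))\cap {\rm C}^1((0,T^+),H^{\ov r-2}(\R))
\end{equation}
and, for all $t\in(0,T^+)$,
\begin{align}
&f(t)\in H^4(\R),\qquad u^\pm(t)\in{\rm C}^2(\Omega^\pm(t))\cap{\rm UC}^1(\Omega^\pm(t)),\label{class2}\\
&\p_\nu u^\pm(t)\circ\Xi_{f(t)}=\omega_{f(t)}^{-1}(\phi^\pm(t))'\qquad\text{for some $\phi^\pm(t)\in H^2(\R)$}.\label{class3}
\end{align}
The map $[(t,f_0)\mapsto f(t;f_0)]$ is a semiflow on $H^r(\R)$.
It is real-analytic, in particular smooth, on the open set $\{(t,f_0)\,:\,f_0\in H^r(\R),\ 0<t<T^+(f_0)\}$.
Finally,
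\begin{equation}\label{smooth}
f\in{\rm C}^\infty((0,T^+)\times\R,\R)\cap{\rm C}^\infty((0,T^+),H^k(\R))\qquad\text{for all $k\in\N$}.
\end{equation}
\end{thm}

As in \cite{EMM24}, we write \eqref{PB} as a quasilinear equation $\dot f=\Phi(f)[f]$ and apply Amann's abstract theory, which is recalled in Appendix~\ref{App}.
In \cite{EMM24}, $\Phi(f)$ acts from $H^{\ov r+1}(\R)$ to $H^{\ov r-2}(\R)$.
This choice requires the solution of Dirichlet problems above the energy level on a rough boundary.
It is the reason why that proof needs bounds for singular integrals of Calder\'on type, the invertibility of layer potentials in several spaces, and commutator and localization estimates.

Our starting point is that $H^r(\R)$ is also an interpolation space between $H^{-1/2}(\R)$ and $H^{5/2}(\R)$.
For this pair the curvature lies in $H^{1/2}(\R)$, and three simplifications result.
First, only Dirichlet--Neumann operators from $H^{1/2}(\R)$ to $H^{-1/2}(\R)$ occur, and the Lax--Milgram lemma provides them for every Lipschitz graph (Section~\ref{Sec:2.1}).
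Second, these operators are positive, so that parabolicity follows by testing with a smoothed linear curvature operator (Section~\ref{Sec:3.2}).
Third, the dissipation of length controls $\dot f$ in $H^{-1/2}(\R)$, which gives the H\"older continuity in time needed for uniqueness (Section~\ref{Sec:3.3}).
The regularity given up by this choice is regained afterwards from the translation invariance of the problem.
Apart from Amann's theorem, we use only textbook facts on Sobolev spaces and harmonic functions.

The ingredients have a long history.
The variational definition of the Dirichlet--Neumann operator and its analytic dependence on the boundary are standard, see \cite{La13,Ngu20}, and so is the generation of semigroups by coercive forms.
The identity used for \eqref{class3} is Rellich's \cite{Re40}, see \cite{AA} for graphs.
The dissipation identity is central in \cite{COW19}.
The quasilinear splitting of the curvature, and the idea of deducing uniqueness from a priori H\"older continuity in time, are taken from \cite{EMM24,MBV19}.
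Smoothing is proved by the parameter trick of \cite{An90,ES96}, in the form used in \cite{MBV19}.
What is new here, to our knowledge, is the observation that the whole theorem can be proved at the energy level, together with the resulting proofs of Theorem~\ref{T:GP} and of uniqueness.

\subsection{Notation}\label{Sec:1.1}
We abbreviate $H^s:=H^s(\R)$ and $\bH:=\R\times(0,\infty)$.
The $L_2$-norm on $\R$ or $\bH$ is $\|\cdot\|_2$, and $\langle\cdot,\cdot\rangle$ is the pairing of $H^{-1/2}$ with $H^{1/2}$ that extends the $L_2$-scalar product.
The Fourier multiplier with symbol $|\xi|$ is denoted by $|D|$, and $\tau_s$ is the translation $x\mapsto x+s$ in the first variable, that is, $\tau_sh=h(\cdot+s)$.
The class ${\rm UC}^1(\Omega)$ consists of the functions that are uniformly continuous on $\Omega$ together with their gradient.
We write $\kL(E_1,E_0)$ for the bounded linear operators.
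If $E_1\hookrightarrow E_0$ densely, then $-A\in\kH(E_1,E_0)$ means that $A\in\kL(E_1,E_0)$, with domain $E_1$, generates a strongly continuous analytic semigroup on $E_0$.
Complex interpolation is denoted by $[\cdot,\cdot]_\theta$; recall that $[H^{s_0},H^{s_1}]_\theta=H^{(1-\theta)s_0+\theta s_1}$.
Functions are real-valued, except in the proof of Theorem~\ref{T:GP}.

\section{Solvability of the Dirichlet problems}\label{Sec:2}

In this section time is frozen.
Given functions $f$ and $g$ on $\R$, let $\G$ be the graph of $f$ and $\Omega^\pm$ the domains above and below it.
We study the problems
\begin{equation}\label{DP}
\Delta u^\pm=0\ \text{ in $\Omega^\pm$},\qquad u^\pm\circ\Xi_f=g,\qquad \nabla u^\pm\to0\ \text{ as $|(x,y)|\to\infty$}.
\end{equation}
The substitution $v(x,y)=u^+(x,y+f(x))$ has Jacobian one and turns the Dirichlet form of $\Omega^+$ into
\[
\fa_f(v,w):=\int_\bH M_f\nabla v\cdot\nabla w\,{\rm d}(x,y),\qquad
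M_f:=\begin{pmatrix}1&-f'\\-f'&1+f'^2\end{pmatrix}.
\]
Since $M_f$ has determinant $1$ and trace $2+f'^2$,
\begin{equation}\label{coerc}
\fa_f(v,v)\geq(2+\|f'\|_\infty^2)^{-1}\|\nabla v\|_2^2.
\end{equation}

\subsection{The Dirichlet--Neumann operator}\label{Sec:2.1}
Let $X$ be the completion of ${\rm C}_c^\infty(\bH)$ in the norm $\|\nabla w\|_2$.
By Poincar\'e's inequality, the elements of this Hilbert space are functions that lie in $H^1(\R\times(0,R))$ for all $R>0$ and vanish on $\{y=0\}$.
For $g\in H^{1/2}$ let $Pg(\cdot,y):=e^{-y|D|}g$ be the Poisson extension.
Plancherel's theorem gives $\|\nabla Pg\|_2=\||D|^{1/2}g\|_2$.
As $Pg$ is harmonic, $\nabla Pg$ is orthogonal to $\nabla w$ for all $w\in X$, hence
\begin{equation}\label{Dir}
\|\nabla v\|_2\geq\||D|^{1/2}g\|_2\qquad\text{for all $v\in Pg+X$}.
\end{equation}

Let $f\in W^1_\infty(\R)$.
Define $\kA(f)\in\kL(X,X')$ and $\kB(f)\in\kL(H^{1/2},X')$ by $\kA(f)w:=\fa_f(w,\cdot)$ and $\kB(f)g:=\fa_f(Pg,\cdot)$.
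By \eqref{coerc} and the Lax--Milgram lemma, $\kA(f)$ is invertible.
Thus
\[
S(f)g:=Pg-\kA(f)^{-1}\kB(f)g
\]
is the only $v\in Pg+X$ with $\fa_f(v,w)=0$ for all $w\in X$.
We define the Dirichlet--Neumann operator by
\begin{equation}\label{defG}
\langle G(f)g,\psi\rangle:=\fa_f(S(f)g,S(f)\psi)=\fa_f(S(f)g,P\psi),\qquad g,\,\psi\in H^{1/2}.
\end{equation}

\begin{lemma}\label{L:1}
\begin{itemize}
\item[(i)] The maps $f\mapsto\nabla S(f)\in\kL(H^{1/2},L_2(\bH)^2)$ and $f\mapsto G(f)\in\kL(H^{1/2},H^{-1/2})$ are real-analytic on $W^1_\infty(\R)$.
\item[(ii)] $G(f)$ is symmetric, and $\langle G(f)g,g\rangle\geq(2+\|f'\|_\infty^2)^{-1}\||D|^{1/2}g\|_2^2$.
\item[(iii)] $\tau_sS(f)g=S(\tau_sf)\tau_sg$ and $\tau_sG(f)g=G(\tau_sf)\tau_sg$ for all $s\in\R$.
\end{itemize}
\end{lemma}
\begin{proof}
The objects $\fa_f$, $\kA(f)$, and $\kB(f)$ are continuous quadratic polynomials in $f$, and the inversion of operators is analytic.
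This gives (i).
Claim (ii) follows from \eqref{coerc}--\eqref{defG}.
Claim (iii) follows from the uniqueness of $S(f)g$, because $\tau_s$ preserves $X$ and commutes with $P$.
\end{proof}

\subsection{Classical solutions of \eqref{DP}}\label{Sec:2.2}
The next result serves only to translate between \eqref{PB} and the evolution equation of Section~\ref{Sec:3}.

\begin{prop}\label{P:1}
Let $f\in H^4$ and $g\in H^2$.
Then the problems \eqref{DP} have unique solutions $u^\pm\in{\rm C}^2(\Omega^\pm)\cap{\rm UC}^1(\Omega^\pm)$, and there are $\phi^\pm\in H^2$ such that
\begin{equation}\label{normal}
\omega_f\,\p_\nu u^\pm\circ\Xi_f=\mp G(\pm f)g=(\phi^\pm)'.
\end{equation}
\end{prop}
\begin{proof}
The reflection $y\mapsto-y$ replaces $f$ by $-f$, exchanges the phases, and reverses the orientation of the normal.
It is therefore enough to consider $u=u^+$.
We write $\omega:=\omega_f$ and note that $f$ has bounded, uniformly continuous derivatives up to order three.\smallskip

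\noindent{\em (i) Existence.}
Let first $g\in H^{k+1/2}$ with $k\in\{1,2\}$.
Set $v:=S(f)g$ and $u(x,y):=v(x,y-f(x))$.
Then $u$ is weakly harmonic, hence smooth in $\Omega^+$, and ${\rm div}(M_f\nabla v)=0$, that is,
\begin{equation}\label{eqv}
\omega^2v_{yy}=-v_{xx}+2f'v_{xy}+f''v_y\qquad\text{in $\bH$}.
\end{equation}
The curves $s\mapsto\tau_sf\in W^1_\infty(\R)$ and $s\mapsto\tau_sg\in H^{1/2}$ are of class ${\rm C}^k$.
By Lemma~\ref{L:1}, so is $s\mapsto\tau_s\nabla v=\nabla S(\tau_sf)\tau_sg\in L_2(\bH)^2$.
Differentiating at $s=0$, we get $\|\p_x^j\nabla v\|_2\leq C\|g\|_{H^{k+1/2}}$ for $j\leq k$.
Equation \eqref{eqv} gives the same bound for $v_{yy}$.
If $k=2$, we differentiate \eqref{eqv} first in $x$ and then in $y$ to bound $v_{xyy}$ and $v_{yyy}$.
Hence $\nabla S(f)\in\kL(H^{k+1/2},H^k(\bH)^2)$ for $k=1,2$, and interpolation yields
\[
\nabla v\in H^{3/2}(\bH)^2\qquad\text{for $g\in H^2$}.
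\]
By the embedding and trace theorems, $\nabla v$ is continuous on $\ov\bH$, vanishes at infinity, and has its trace in $(H^1)^2$.
Consequently, $u$ belongs to ${\rm UC}^1(\Omega^+)$ and solves \eqref{DP}.\smallskip

\noindent{\em (ii) The normal derivative.}
If the Fourier transform of $\psi\in H^{1/2}$ vanishes near $0$, then $P\psi\in H^1(\bH)$.
Such $\psi$ are dense in $H^{1/2}$, and the field $M_f\nabla v\in H^1(\bH)^2$ is divergence free.
Green's formula applied to \eqref{defG} thus gives
\begin{equation}\label{Gtrace}
G(f)g=f'g'-\omega^2v_y(\cdot,0)=-\omega\,\p_\nu u\circ\Xi_f\in H^1.
\end{equation}
Multiplying \eqref{eqv} by $2v_y$, we find
\[
\p_y(\omega^2v_y^2-v_x^2)+2\p_x(v_xv_y-f'v_y^2)=0,
\]
where both brackets lie in $W^1_1(\bH)$.
Integration over $\bH$ gives Rellich's identity $\|\omega v_y(\cdot,0)\|_2=\|g'\|_2$.
By \eqref{Gtrace}, $\|G(f)g\|_2\leq2\|\omega\|_\infty\|g'\|_2$ for every $g\in H^2$.
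We apply this bound to $\psi\in{\rm C}_c^\infty(\R)$ and use the symmetry of $G(f)$ to obtain
\[
|\langle G(f)g,\psi\rangle|=|\langle G(f)\psi,g\rangle|\leq2\|\omega\|_\infty\|g\|_2\|\psi'\|_2.
\]
By the Riesz theorem there is $\phi^+\in L_2(\R)$ with $(\phi^+)'=-G(f)g$.
In view of \eqref{Gtrace}, $\phi^+\in H^2$.\smallskip

\noindent{\em (iii) Uniqueness.}
Let $u\in{\rm C}^2(\Omega^+)\cap{\rm UC}^1(\Omega^+)$ solve \eqref{DP} with $g=0$, and let $R>\|f\|_\infty$ and $\e>0$.
The gradient $\nabla u$ is bounded, and $|\nabla u|\leq\e$ outside some square $[-\ell,\ell]^2$.
Integrating $u_y$ vertically from $\G$, we see that $|u|\leq\e(y+R)$ if $|x|>\ell$, and $|u|\leq\e(y+R)+2\ell\|\nabla u\|_\infty$ everywhere.
Hence $|u|\leq2\e(y+R)$ on $\G$ and outside a bounded subset of $\Omega^+$.
By the maximum principle, this inequality holds throughout $\Omega^+$.
Letting $\e\to0$ gives $u=0$.
\end{proof}

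\section{The evolution equation and the proof of Theorem~\ref{MT1}}\label{Sec:3}

We now reduce \eqref{PB} to an equation for $f$, show that this equation is parabolic in $H^{-1/2}$, and deduce the theorem.
Throughout, $r\in(3/2,5/2)$ and an auxiliary exponent $\rho$ with $3/2<\rho<\min\{r,2\}$ are fixed.

\subsection{The evolution equation}\label{Sec:3.1}
Set
\[
N(f):=G(f)+G(-f),\qquad a(f):=(1+f'^2)^{-3/2},\qquad\Phi(f)[h]:=N(f)[a(f)h''].
\]
If $f(t)\in H^4$, then $\kappa(f(t))\in H^2$.
By Proposition~\ref{P:1}, the first three equations of \eqref{PB} then have exactly one solution $u^\pm(t)$ as in \eqref{class2}.
This solution satisfies \eqref{class3}, and by \eqref{normal} the last equation of \eqref{PB} reads $\p_tf=N(f)\kappa(f)$.
Thus, as long as $f(t)\in H^4$ for $t>0$, problem \eqref{PB} is equivalent to
\begin{equation}\label{EP}
\dot f=\Phi(f)[f],\quad t>0,\qquad f(0)=f_0.
\end{equation}

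Since $\rho-1>1/2$, the space $\kM:=\R\oplus H^{\rho-1}$ is a Banach algebra of bounded functions.
Its elements are multipliers of $L_2(\R)$ and of $H^{\rho-1}$, so that, by interpolation,
\begin{equation}\label{mult}
\|pg\|_{H^{1/2}}\leq C\|p\|_\kM\|g\|_{H^{1/2}}.
\end{equation}
Let $\gamma\in\R$ and $p\in H^{\rho-1}$.
As $\rho-1<1$, the description of $H^{\rho-1}$ by first differences shows that $(1+p^2)^\gamma\in1+H^{\rho-1}$.
This function depends analytically on $p$, because the binomial series
\[
(1+(p+q)^2)^\gamma=(1+p^2)^\gamma\sum_{n=0}^\infty\binom{\gamma}{n}\Big(\frac{2pq+q^2}{1+p^2}\Big)^n
\]
converges in $\kM$ for small $q\in H^{\rho-1}$.
In particular, $a:H^\rho\to\kM$ is analytic and $1/a(f)\in\kM$.
Since $H^\rho\hookrightarrow W^1_\infty(\R)$, Lemma~\ref{L:1}~(i) and \eqref{mult} show that
\begin{equation}\label{regPhi}
\Phi:H^\rho\to\kL(H^{5/2},H^{-1/2})\quad\text{is real-analytic}.
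\end{equation}

\subsection{Parabolicity}\label{Sec:3.2}
We include a drift term, which will be used to prove \eqref{smooth}.

\begin{thm}\label{T:GP}
Let $f\in H^\rho$, $\mu\in\R$, and $A:=\Phi(f)+\mu\p_x$.
Then $-A\in\kH(H^{5/2},H^{-1/2})$.
\end{thm}

The natural test function for $Ah$ is $a(f)h''$, but $a(f)$ is too rough for an integration by parts in $\langle h,a(f)h''\rangle$.
We therefore test with a nearby operator that has smooth coefficients and divergence form.

\begin{proof}
We complexify all spaces, take $\langle\cdot,\cdot\rangle$ sesquilinear, and write $a:=a(f)$ and $N:=N(f)$.
Let $h\in H^{5/2}$.
By \eqref{mult} with $p=1/a$,
\[
\|h\|_{H^{5/2}}^2\leq C\big(\|ah''\|_{H^{1/2}}^2+\|h\|_2^2\big)\leq C\big(\||D|^{1/2}(ah'')\|_2^2+\|h\|_{H^2}^2\big).
\]
Hence Lemma~\ref{L:1}~(ii) provides constants $c,\,C>0$, depending only on $f$, such that
\begin{equation}\label{G1}
\langle N[ah''],ah''\rangle\geq2c\|h\|_{H^{5/2}}^2-C\|h\|_{H^2}^2.
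\end{equation}
Choose a real function $b\in1+{\rm C}_c^\infty(\R)$ so close to $a$ in $\kM$ that $\inf b>0$ and, by \eqref{mult},
\begin{equation}\label{G2}
|\langle N[ah''],(b-a)h''\rangle|\leq c\|h\|_{H^{5/2}}^2\qquad\text{for all $h\in H^{5/2}$}.
\end{equation}
Set $Lh:=h-(bh')'$.
The bounded operator $L:H^{5/2}\to H^{1/2}$ is onto.
Indeed, for $\psi\in H^{1/2}$ the Lax--Milgram lemma gives $h\in H^1$ with $Lh=\psi$, and the identity $h''=(h-b'h'-\psi)/b$ shows first that $h\in H^2$ and then that $h\in H^{5/2}$.

Below, the constants $K$ may depend on $f$, $\mu$, and $b$, but not on $h$ or $\lambda$.
We have
\[
-Lh=ah''+(b-a)h''+(b'h'-h),
\]
where $\|b'h'-h\|_{H^{1/2}}\leq K\|h\|_{H^2}$.
Moreover, $|\mu\langle h',Lh\rangle|\leq K\|h\|_{H^2}\|h\|_{H^{5/2}}$.
Together with \eqref{G1} and \eqref{G2}, this gives
\[
-\re\langle Ah,Lh\rangle\geq c\|h\|_{H^{5/2}}^2-K\|h\|_{H^{5/2}}\|h\|_{H^2}\geq\frac c2\|h\|_{H^{5/2}}^2-\lambda_0\|h\|_2^2
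\]
for some $\lambda_0>0$.
In the last step we used $\|h\|_{H^2}\leq\|h\|_{H^{5/2}}^{4/5}\|h\|_2^{1/5}$ and Young's inequality.
On the other hand, $\langle h,Lh\rangle=\int_\R(|h|^2+b|h'|^2)\,{\rm d}x$ is real and at least $\|h\|_2^2$.
Therefore
\begin{equation}\label{G3}
\re\langle(\lambda-A)h,Lh\rangle\geq\frac c2\|h\|_{H^{5/2}}^2\qquad\text{for $\re\lambda\geq\lambda_0$}.
\end{equation}

Let $\re\lambda\geq\lambda_0$ and $\varphi\in H^{-1/2}$.
By \eqref{G3} and the Lax--Milgram lemma in $H^{5/2}$, there is a unique $h\in H^{5/2}$ such that
\[
\langle(\lambda-A)h,Lk\rangle=\langle\varphi,Lk\rangle\qquad\text{for all $k\in H^{5/2}$}.
\]
Since $L$ is onto, this means that $(\lambda-A)h=\varphi$.
Moreover, \eqref{G3} gives $\|h\|_{H^{5/2}}\leq K\|\varphi\|_{H^{-1/2}}$, and then $\lambda h=\varphi+Ah$ gives $|\lambda|\,\|h\|_{H^{-1/2}}\leq K\|\varphi\|_{H^{-1/2}}$.
These resolvent estimates imply the claim, see \cite[Theorem I.1.2.2]{Am95}.
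\end{proof}

\subsection{Proof of Theorem~\ref{MT1}}\label{Sec:3.3}
For $T\in(0,\infty]$ let
\[
\kC_T:={\rm C}([0,T),H^r)\cap{\rm C}((0,T),H^{5/2})\cap{\rm C}^1((0,T),H^{-1/2}).
\]
The uniqueness statement in Amann's theorem requires H\"older continuity up to $t=0$.
This is supplied by the gradient flow structure.

\begin{lemma}\label{L:2}
If $f\in\kC_T$ solves \eqref{EP}, then $f\in{\rm C}^{1/2}([0,T'],H^{-1/2})$ for all $T'<T$.
\end{lemma}
\begin{proof}
Let $\kE(h):=\int_\R(\omega_h-1)\,{\rm d}x$ be the excess length, so that $0\leq\kE(h)\leq\|h'\|_2^2$.
For $h_0,\,h_1\in H^{5/2}$, an integration by parts gives
\[
\kE(h_1)-\kE(h_0)=-\int_0^1\big\langle h_1-h_0,\kappa(h_0+\sigma(h_1-h_0))\big\rangle\,{\rm d}\sigma.
\]
The map $\kappa:H^{5/2}\to H^{1/2}$ is continuous by \eqref{mult}.
Taking difference quotients, we see that $\kE(f)\in{\rm C}^1((0,T))$ and
\[
\frac{d}{dt}\kE(f)=-\langle\dot f,\kappa(f)\rangle=-\langle N(f)\kappa(f),\kappa(f)\rangle.
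\]
By Lemma~\ref{L:1}, the operators $N(f(t))\in\kL(H^{1/2},H^{-1/2})$ are symmetric, nonnegative, and uniformly bounded for $t\in[0,T']$.
The Cauchy--Schwarz inequality for the associated forms yields
\[
\|\dot f\|_{H^{-1/2}}^2=\|N(f)\kappa(f)\|_{H^{-1/2}}^2\leq C\langle N(f)\kappa(f),\kappa(f)\rangle=-C\frac{d}{dt}\kE(f)\qquad\text{on $(0,T']$}.
\]
As $\kE(f)$ is bounded on $[0,T']$, it follows that $\dot f\in L_2((0,T'),H^{-1/2})$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
\noindent{\em Step 1. The abstract theorem.}
We regard the drift velocity $\mu$ as an additional unknown and consider
\begin{equation}\label{EPmu}
\dot\mu=0,\qquad\dot f=\Phi(f)[f]+\mu f',\qquad f(0)=f_0.
\end{equation}
This is problem \eqref{QP} for $z=(\mu,f)$, with
\[
E_0:=\R\times H^{-1/2},\qquad E_1:=\R\times H^{5/2},\qquad\Psi(\mu,f)[(\eta,h)]:=(0,\Phi(f)[h]+\mu h').
\]
For $\beta:=(2\rho+1)/6$ and $\alpha:=(2r+1)/6$ we have $0<\beta<\alpha<1$, $E_\beta=\R\times H^\rho$, and $E_\alpha=\R\times H^r$.
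By \eqref{regPhi} and Theorem~\ref{T:GP}, Theorem~\ref{T:A} applies.
For each $(\mu,f_0)\in\R\times H^r$ it gives a maximal solution $F(\,\cdot\,;\mu,f_0)\in\kC_{T^+(\mu,f_0)}$ of \eqref{EPmu}, and $F$ is an analytic $H^r$-valued function of $(t,\mu,f_0)$ for $0<t<T^+(\mu,f_0)$.
We set
\[
T^+(f_0):=T^+(0,f_0),\qquad f(t;f_0):=F(t;0,f_0).
\]
This function solves \eqref{EP}.
Since $\{\mu=0\}$ is invariant, $[(t,f_0)\mapsto f(t;f_0)]$ is a semiflow on $H^r$ with the asserted analyticity.\smallskip

\noindent{\em Step 2. Translated solutions.}
We claim that every solution $f\in\kC_T$ of \eqref{EP} satisfies
\begin{equation}\label{key}
T\leq T^+(\mu,f_0)\quad\text{and}\quad\tau_{\mu t}f(t)=F(t;\mu,f_0)\qquad\text{for all $\mu\in\R$, $t\in[0,T)$}.
\end{equation}
Indeed, $f_\mu(t):=\tau_{\mu t}f(t)$ belongs to $\kC_T$, and it solves \eqref{EPmu} by Lemma~\ref{L:1}~(iii).
Let $T'<T$.
Lemma~\ref{L:2} and the inequality $\|\tau_sh-h\|_{H^{-1/2}}\leq|s|\,\|h\|_{H^{1/2}}$ show that $f_\mu\in{\rm C}^{1/2}([0,T'],H^{-1/2})$.
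As $f_\mu$ is bounded in $H^r$ on $[0,T']$, interpolation gives
\[
f_\mu\in{\rm C}^{\theta/2}([0,T'],H^\rho),\qquad\theta:=(r-\rho)/(r+1/2).
\]
Now \eqref{key} follows from Theorem~\ref{T:A}~(ii).\smallskip

\noindent{\em Step 3. Smoothing and existence.}
Let $f=f(\,\cdot\,;f_0)$ and $T^+=T^+(f_0)$.
By \eqref{key}, the map
\[
(0,T^+)\times\R\to H^r,\qquad(t,s)\mapsto\tau_sf(t)=F(t;s/t,f_0),
\]
is smooth.
Its $k$th derivative with respect to $s$ at $s=0$ is the distribution $\p_x^kf(t)$.
Hence $\p_x^kf\in{\rm C}^\infty((0,T^+),H^r)$ for all $k\in\N$.
Together with Sobolev's embedding this proves \eqref{smooth}, and in particular \eqref{class1}.
Since $f(t)\in H^4$ for $t>0$, Section~\ref{Sec:3.1} shows that $f$ solves \eqref{PB} and satisfies \eqref{class2} and \eqref{class3}.\smallskip

\noindent{\em Step 4. Uniqueness.}
Let $\widetilde f$ solve \eqref{PB} on $[0,T)$ with initial value $f_0$, and let it satisfy \eqref{class1} and \eqref{class2} with $T$ in place of $T^+$.
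Then $\widetilde f\in\kC_T$ because $\ov r>3/2$, and $\widetilde f$ solves \eqref{EP} by Section~\ref{Sec:3.1}.
Taking $\mu=0$ in \eqref{key}, we conclude that $T\leq T^+(f_0)$ and $\widetilde f=f(\,\cdot\,;f_0)$ on $[0,T)$.
\end{proof}

\appendix
\section{Abstract quasilinear parabolic equations}\label{App}

The following result is due to Amann \cite[Section 12]{Am93}.
We quote it from \cite[Theorem 1.5]{MBV19}; see also \cite[Theorem 1.1 and Remark 1.2]{MW20}.

\begin{thm}\label{T:A}
Let $E_1\hookrightarrow E_0$ be densely embedded Banach spaces, $E_\theta:=[E_0,E_1]_\theta$, and $0<\beta<\alpha<1$.
Let $\Psi:E_\beta\to\kL(E_1,E_0)$ be real-analytic with $-\Psi(z)\in\kH(E_1,E_0)$ for all $z\in E_\beta$, and consider
\begin{equation}\label{QP}
\dot z=\Psi(z)[z],\quad t>0,\qquad z(0)=z_0.
\end{equation}
\begin{itemize}
\item[(i)] For each $z_0\in E_\alpha$ there is a maximal solution
\[
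z(\,\cdot\,;z_0)\in{\rm C}([0,T^+),E_\alpha)\cap{\rm C}((0,T^+),E_1)\cap{\rm C}^1((0,T^+),E_0),
\]
where $T^+=T^+(z_0)\in(0,\infty]$.
\item[(ii)] Let $\widetilde z\in{\rm C}((0,T),E_1)\cap{\rm C}^1((0,T),E_0)$ solve \eqref{QP} with $z_0\in E_\alpha$.
Assume that, for some $\vartheta\in(0,1)$, $\widetilde z\in{\rm C}^\vartheta([0,T'],E_\beta)$ for all $T'<T$.
Then $T\leq T^+(z_0)$ and $\widetilde z=z(\,\cdot\,;z_0)$ on $[0,T)$.
\item[(iii)] The map $[(t,z_0)\mapsto z(t;z_0)]$ is a semiflow on $E_\alpha$.
It is real-analytic from the open set $\{(t,z_0)\,:\,z_0\in E_\alpha,\ 0<t<T^+(z_0)\}$ to $E_\alpha$.
\end{itemize}
\end{thm}

\begin{thebibliography}{99}

\bibitem{HRW21}
{\sc H.~Abels, M.~Rauchecker, and M.~Wilke}, {\em Well-posedness and qualitative behaviour of the Mullins--Sekerka problem with ninety-degree angle boundary contact}, Math. Ann., 381 (2021), pp.~363--403.

\bibitem{AA}
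{\sc S.~Agrawal and T.~Alazard}, {\em Refined Rellich boundary inequalities for the derivatives of a harmonic function}, arXiv:2205.04756.

\bibitem{ABC94}
{\sc N.~D. Alikakos, P.~W. Bates, and X.~Chen}, {\em Convergence of the Cahn--Hilliard equation to the Hele-Shaw model}, Arch. Rational Mech. Anal., 128 (1994), pp.~165--205.

\bibitem{Am93}
{\sc H.~Amann}, {\em Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems}, in Function Spaces, Differential Operators and Nonlinear Analysis, vol.~133 of Teubner-Texte Math., Teubner, Stuttgart, 1993, pp.~9--126.

\bibitem{Am95}
{\sc H.~Amann}, {\em Linear and Quasilinear Parabolic Problems. Vol.~I}, Birkh\"auser, Boston, 1995.

\bibitem{An90}
{\sc S.~B. Angenent}, {\em Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A, 115 (1990), pp.~91--107.

\bibitem{CHN26}
{\sc K.~Chen, R.~Hu, and Q.-H. Nguyen}, {\em Schauder-type estimates and log-critical well-posedness for the two-phase Muskat problem with surface tension}, arXiv:2606.12388.

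\bibitem{CHF96}
{\sc X.~Chen, J.~Hong, and F.~Yi}, {\em Existence, uniqueness, and regularity of classical solutions of the Mullins--Sekerka problem}, Comm. Partial Differential Equations, 21 (1996), pp.~1705--1727.

\bibitem{COW19}
{\sc O.~Chugreeva, F.~Otto, and M.~G. Westdickenberg}, {\em Relaxation to a planar interface in the Mullins--Sekerka problem}, Interfaces Free Bound., 21 (2019), pp.~21--40.

\bibitem{EMM24}
{\sc J.~Escher, A.-V. Matioc, and B.-V. Matioc}, {\em The Mullins--Sekerka problem via the method of potentials}, Math. Nachr. (2024), doi:10.1002/mana.202300350; arXiv:2308.06083.

\bibitem{ES96}
{\sc J.~Escher and G.~Simonett}, {\em Analyticity of the interface in a free boundary problem}, Math. Ann., 305 (1996), pp.~439--459.

\bibitem{ES96a}
{\sc J.~Escher and G.~Simonett}, {\em On Hele-Shaw models with surface tension}, Math. Res. Lett., 3 (1996), pp.~467--474.

\bibitem{ES98}
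{\sc J.~Escher and G.~Simonett}, {\em A center manifold analysis for the Mullins--Sekerka model}, J. Differential Equations, 143 (1998), pp.~267--292.

\bibitem{Ga13}
{\sc H.~Garcke}, {\em Curvature driven interface evolution}, Jahresber. Dtsch. Math.-Ver., 115 (2013), pp.~63--100.

\bibitem{La13}
{\sc D.~Lannes}, {\em The Water Waves Problem: Mathematical Analysis and Asymptotics}, vol.~188 of Math. Surveys Monogr., Amer. Math. Soc., Providence, 2013.

\bibitem{MM23}
{\sc A.-V. Matioc and B.-V. Matioc}, {\em A new reformulation of the Muskat problem with surface tension}, J. Differential Equations, 350 (2023), pp.~308--335.

\bibitem{MBV19}
{\sc B.-V. Matioc}, {\em The Muskat problem in two dimensions: equivalence of formulations, well-posedness, and regularity results}, Anal. PDE, 12 (2019), pp.~281--332; arXiv:1610.05546.

\bibitem{MW20}
{\sc B.-V. Matioc and C.~Walker}, {\em On the principle of linearized stability in interpolation spaces for quasilinear evolution equations}, Monatsh. Math., 191 (2020), pp.~615--634.

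\bibitem{MW25}
{\sc B.-V. Matioc and C.~Walker}, {\em A potential theory approach to the capillarity-driven Hele-Shaw problem}, arXiv:2508.15491.

\bibitem{Ngu20}
{\sc H.~Q. Nguyen}, {\em On well-posedness of the Muskat problem with surface tension}, Adv. Math., 374 (2020), 107344.

\bibitem{OSW}
{\sc F.~Otto, R.~Schubert, and M.~G. Westdickenberg}, {\em Convergence to the planar interface for a nonlocal free-boundary evolution}, Comm. Pure Appl. Math., doi:10.1002/cpa.22225; arXiv:2309.14215.

\bibitem{PS16}
{\sc J.~Pr\"uss and G.~Simonett}, {\em Moving Interfaces and Quasilinear Parabolic Evolution Equations}, vol.~105 of Monographs in Mathematics, Birkh\"auser, Cham, 2016.

\bibitem{Re40}
{\sc F.~Rellich}, {\em Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z., 46 (1940), pp.~635--636.

\bibitem{SWW}
{\sc W.~Shi, M.~G. Westdickenberg, and M.~Westdickenberg}, {\em Sharp convergence to the half-space for Mullins--Sekerka in the plane}, arXiv:2511.23270.

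\end{thebibliography}
\end{document}
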